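\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\K}{\mathbb K}
\newcommand{\Oo}{\mathcal O}
\newcommand{\Pp}{\mathcal P}
\newcommand{\Rr}{\mathcal R}
\newcommand{\F}{\mathcal F}
\newcommand{\m}{\mathfrak m}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Tr}{Tr}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}

\title{\bf Rational models for germs of meromorphic functions and closed 1-forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove that every germ of meromorphic function in two variables becomes rational after an analytic change of coordinates. Hence every germ of plane foliation with a meromorphic first integral is equivalent to the germ of a pencil of algebraic curves. For a closed meromorphic 1-form we find an invariant whose vanishing is necessary and sufficient for the existence of a rational model. Finally, we show that the result on foliations fails for Darboux first integrals: we give explicit germs with such integrals, regular after one blow-up, which do not occur on any algebraic surface.
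\end{abstract}

\section{Introduction}

This paper is about the following question: if a germ of holomorphic foliation at $0\in\C^2$ can be integrated, are there local coordinates in which its equation is polynomial? Two germs of functions, forms or foliations are called equivalent when a local biholomorphism pulls one back to the other. We call a germ of foliation {\bf polynomial} if it is equivalent to one defined by a polynomial 1-form. Following \cite{CS}, we call it {\bf algebraic-like} if it is equivalent to a germ of an algebraic foliation on some algebraic surface.

The basic example is a foliation $dF=0$ with $F$ holomorphic. If the critical point is isolated, $F$ is equivalent to one of its Taylor polynomials. If it is not, one truncates each irreducible factor of $F$ separately (see \cite{CM,Ku}). Cerveau and Mattei \cite{CM} extended this to meromorphic germs $F=f/g$ under a hypothesis of isolated singularity. In general, however, several curves $f-cg=0$ have multiple components, and truncating $f$ and $g$ destroys them.

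Let $T$ be the set of singular germs of foliations that are regular after one blow-up. Let $T_1\subset T$ consist of those having a single tangency, of order one, with the exceptional divisor. Casale \cite{Ca} proved that the elements of $T_1$ with a meromorphic first integral are algebraic-like. Calsamiglia and Sad \cite{CS} extended this to $T$, obtained polynomial models in $T_1$ for generic first integrals, and asked whether a meromorphic first integral always yields a polynomial model. Genzmer and Mol \cite{GM} then showed that every meromorphic germ in two variables is equivalent to an {\it algebraic} function. Whether it is equivalent to a {\it rational} function is recorded as an open question by Parusi\'nski and Rond \cite[Section 4]{PR}; a topological version, for a class of germs, is in \cite{Me}. Our main result answers both questions.

\begin{theorem}\label{t1}
Let $\K=\mathbb R$ or $\C$ and let $F$ be a germ of meromorphic function at $(\K^2,0)$. There is a germ of analytic diffeomorphism $\phi$, tangent to the identity to any prescribed order, such that $F\circ\phi$ is rational.

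More generally, for $n\ge2$ every germ of meromorphic function at $(\K^n,0)$ is transformed by an analytic diffeomorphism into a quotient of two elements of $\K\{x_3,\dots,x_n\}[x_1,x_2]$.
\end{theorem}

\begin{corollary}
Every germ of foliation at $(\C^2,0)$ with a meromorphic first integral is polynomial. In fact it is equivalent to the germ of a pencil of curves in $\mathbb P^2$.
\end{corollary}

For holomorphic $F$, Theorem \ref{t1} is known from the work of Kucharz \cite{Ku}. Rationality in three variables cannot be achieved, by Whitney's example \cite{Wh}.

\vspace{0.1in}
The next level of integrability is that of closed meromorphic 1-forms
$$
\omega=\sum_i\lambda_i\frac{df_i}{f_i}+dg,
$$
whose foliations have the Darboux first integrals $e^g\prod f_i^{\lambda_i}$. Here an obstruction appears. Let $\Gamma$ be the curve of zeros of $\omega$, which may be empty, and let $\gamma$ be its normalization map. Let $V_\Gamma$ be the space of germs of meromorphic 1-forms on the normalization, modulo the forms $\gamma^*dw$ with $w\in\C\{x,y\}$. We put
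\begin{equation}\label{delta}
\delta(\omega)=\sum_i\lambda_i\otimes\Big[\gamma^*\frac{df_i}{f_i}\Big]\ \in\ \C\otimes_\Q V_\Gamma .
\end{equation}

\begin{theorem}\label{t2}
For a nonzero germ $\omega$ of closed meromorphic 1-form at $(\C^2,0)$, the following are equivalent:
\begin{itemize}
\item[(a)] $\omega$ is equivalent to the germ of a rational 1-form on $\C^2$;
\item[(b)] $\omega$ is equivalent to a germ of a rational 1-form on a smooth algebraic surface;
\item[(c)] $\delta(\omega)=0$.
\end{itemize}
\end{theorem}

A polynomial foliation may have a transcendental local integrating factor, so Theorem \ref{t2} does not by itself exclude algebraic models of the foliation $\omega=0$. An arithmetic argument excludes them when $\Gamma$ is a cusp.

\begin{theorem}\label{t3}
Let $\F\in T$ be defined by a closed meromorphic 1-form $\omega$ whose curve of zeros is an ordinary cusp. Then
$$
\F\text{ is polynomial}\iff\F\text{ is algebraic-like}\iff\delta(\omega)=0.
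$$
\end{theorem}

The existence of non-polynomial germs was proved by Genzmer and Teyssier \cite{GT} for saddle-nodes, and by Calsamiglia and Sad \cite{CS} in $T_1$, both by arguments of Baire type. Ram\'\i rez \cite{Ra} constructed an explicit germ that is not algebraic-like, using the transcendence of its coefficients. Theorem \ref{t3} leads to examples that can be integrated in closed form. They show that the Corollary does not extend to Darboux first integrals.

\begin{theorem}\label{t4}
The following foliations belong to $T_1$ and are not algebraic-like.
\begin{itemize}
\item[(i)] The foliation defined by
$$
\Big(\frac{x}{1-x}-3(x+y)A'(x)\Big)(x\,dy-y\,dx)+x(x+y)\Big(\frac{x}{2(1-x)^2}-yA''(x)\Big)dx,
$$
where $A(x)=\sum_{n\ge0}x^n/(2n+1)$. It has a first integral $(1+y/x)e^{g}$ with $g$ meromorphic.
\item[(ii)] The foliation with first integral $f_0f_1^{\zeta}f_2^{\zeta^2}f_3^{\zeta^3}f_4^{\zeta^4}$, where $\zeta$ is a primitive fifth root of unity and the $f_i$ are the equations of five smooth, pairwise transverse curves constructed in Section \ref{examples}.
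\end{itemize}
\end{theorem}

We do not know whether Theorem \ref{t3} holds for all closed forms, nor whether every algebraic-like germ is polynomial.

Like that of \cite{GM}, our proof of Theorem \ref{t1} starts from the equations $f-c_jg=h_j^{m_j}s_j$ describing the multiple components and ends with the trivialization of a deformation. In \cite{GM} all the functions are unknowns, and the nonlinear system is solved in algebraic series. We first make the curves $h_j=0$ polynomial and then keep them fixed. The remaining system is linear, so it has rational solutions.

Section 2 fixes the notation. Sections 3 and 4 contain the proofs of Theorems \ref{t1} and \ref{t2}, and Sections 5 and 6 those of Theorems \ref{t3} and \ref{t4}.

\section{Preliminaries}\label{prelim}

Let $\Oo=\C\{x_1,\dots,x_n\}$, with maximal ideal $\m$, and let $\Pp=\C\{x_3,\dots,x_n\}[x_1,x_2]$. We call {\it rational} the quotients of elements of $\Pp$; for $n=2$ this is the usual meaning. We denote by $\Rr\subset\Oo$ the localization of $\Pp$ at $\m\cap\Pp$.

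A nonzero closed meromorphic 1-form can be written as
\begin{equation}\label{factor}
\omega=\rho\,\theta,\qquad \rho=\frac{\prod_j h_j^{m_j-1}}{\prod_i f_i^{e_i+1}},\qquad m_j\ge2,\quad e_i\ge0.
\end{equation}
Here the $h_j$ and $f_i$ are pairwise coprime irreducible germs, and $\theta$ is holomorphic with coprime coefficients. Let $I\subset\Oo$ be the ideal generated by these coefficients. Its zero set has codimension at least two. We put $\Gamma_j=\{h_j=0\}$, $\Gamma=\bigcup\Gamma_j$ and
$$
Z=\prod_j h_j^{m_j},\qquad Q=\prod_i f_i^{e_i},\qquad D=\prod_j h_j\prod_i f_i,\qquad\text{so that }\ \rho D=\frac ZQ.
$$
We shall use three elementary facts.
\begin{itemize}
\item The zeros and poles of $\rho$ are invariant by the foliation $\theta=0$, because $(d\rho/\rho)\wedge\theta=-d\theta$ is holomorphic.
\item Near a general point of $\Gamma_j$, a primitive $H$ of $\omega$ takes a constant value $c_j$ on $\Gamma_j$, and $H-c_j$ vanishes to order $m_j$ along $\Gamma_j$.
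\item If $\omega=dF$ with $F$ meromorphic, then $QF\in\Oo$.
\end{itemize}

Suppose now that $n=2$. By \cite{CM} we have $\omega=\sum\lambda_i\,df_i/f_i+d(f/Q)$, with $\lambda_i\in\C$ and $f\in\Oo$. Multiplying $f_i$ by a unit does not change \eqref{delta}, so the condition $\delta(\omega)=0$ is invariant under equivalence.

Choose a basis $\mu_1,\dots,\mu_r$ of the additive group generated by the $\lambda_i$. Write $\lambda_i=\sum_k\nu_{ik}\mu_k$ with $\nu_{ik}\in\mathbb Z$, and put $S_k=\prod_if_i^{\nu_{ik}}$. Then
\begin{equation}\label{basis}
\omega=\sum_k\mu_k\frac{dS_k}{S_k}+d\Big(\frac fQ\Big).
\end{equation}

\begin{lemma}\label{units}
We have $\delta(\omega)=0$ if and only if for each $k$ there is a unit $u_k\in\Oo$ such that $u_kS_k$ is a nonzero constant on each $\Gamma_j\setminus\{0\}$.
\end{lemma}

\begin{proof}
We have $\delta(\omega)=\sum\mu_k\otimes[\gamma^*(dS_k/S_k)]$, and the $\mu_k$ are linearly independent over $\Q$. So $\delta(\omega)=0$ means that $\gamma^*(dS_k/S_k)=\gamma^*dw_k$ for some $w_k\in\Oo$. This is the stated condition, with $u_k=e^{-w_k}$.
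\end{proof}

\section{Adapting Cerveau--Mattei}

In this section $n\ge2$ is arbitrary and an integer $N\ge2$ is fixed. We show that $\omega$ is stable under perturbations that respect its divisor. The proof is the path method, used for forms in \cite{CM} and for functions with non-isolated singularities in \cite{Pe}.

\begin{lemma}\label{path}
For every $a\in\m^NI^2$ there is a diffeomorphism $\phi\equiv{\rm id}\pmod{\m^N}$ such that $\phi^*\omega=\omega+d(\rho Da)$. If $\omega=dF$, then $F\circ\phi=F+\rho Da$. If $\rho,\theta,D,a$ are real, $\phi$ can be taken real.
\end{lemma}

\begin{proof}
We have $d(\rho Da)=\rho\,\theta'$, where
$$
\theta'=d(Da)+a\,D\frac{d\rho}{\rho}.
$$
Since $D\,d\rho/\rho$ is holomorphic, the coefficients of $\theta'$ lie in $\m I$. Also $Da\in\m^NI$. Regarding 1-forms as row vectors, we can therefore write
$$
\theta'=\theta M,\qquad Da=\theta c,
$$
where $M$ is a square matrix with entries in $\m$ and $c$ is a column with entries in $\m^N$. For real data we replace $M$ and $c$ by their real parts, taken coefficientwise.

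As $M(0)=0$, the vector field $X_\tau=-({\rm Id}+\tau M)^{-1}c$ is holomorphic near $\{0\}\times[0,1]\subset\C^n\times\C$. It vanishes to order at least $N$ at the origin. Its flow $\phi_\tau$ is thus defined near $0$ for $0\le\tau\le1$, and $\phi_\tau\equiv{\rm id}\pmod{\m^N}$. The closed forms
$$
\omega_\tau=\omega+\tau\,d(\rho Da)=\rho\,\theta\,({\rm Id}+\tau M)
$$
satisfy $\omega_\tau(X_\tau)=-\rho Da$. By Cartan's formula,
$$
\frac{d}{d\tau}\phi_\tau^*\omega_\tau=\phi_\tau^*\,d\big(\omega_\tau(X_\tau)+\rho Da\big)=0 .
$$
If $\omega=dF$, the derivative of $(F+\tau\rho Da)\circ\phi_\tau$ is $(\omega_\tau(X_\tau)+\rho Da)\circ\phi_\tau=0$. We take $\phi=\phi_1^{-1}$.
\end{proof}

As a first application we put the divisor of $\omega$ in polynomial form. This step is essentially in \cite{Ku}.

\begin{lemma}\label{curves}
After a linear change of coordinates (unnecessary if $n=2$), followed by a diffeomorphism congruent to the identity modulo $\m^N$, we can choose the factorization \eqref{factor} so that
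\begin{equation}\label{prepared}
h_j,f_i\in\Pp\qquad\text{and}\qquad\Oo=\Pp+\m^NI^2 .
\end{equation}
If $\omega$ is real, these changes and $\rho,\theta,Z,Q,D$ can be taken real.
\end{lemma}

\begin{proof}
Let $g_1,\dots,g_s$ be the list of all the $h_j$ and $f_i$. Let $J$ be the ideal generated by the partial derivatives of $D=g_1\cdots g_s$, or $J=\Oo$ if $s=0$. Since $D$ is reduced, the zero set of $J$ has codimension at least two.

Choose linear coordinates such that the plane $x_3=\dots=x_n=0$ meets the tangent cones of the zero sets of $I$ and $J$ at most at the origin. By the Weierstrass preparation theorem, $\Oo/\m^NI^2$ and $\Oo/\m^NJ^2$ are then generated over $\C\{x_3,\dots,x_n\}$ by finitely many monomials in $x_1,x_2$. Hence
$$
\Oo=\Pp+\m^NI^2=\Pp+\m^NJ^2 .
$$
The condition on tangent cones is preserved by diffeomorphisms tangent to the identity. It remains to make the $g_l$ polynomial when $s\ge1$.

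Choose $p_l\in\Pp$ with $p_l-g_l\in\m^NJ^2$. Then $p_1\cdots p_s-D\in\m^NJ^2$. The form $dD$ has no divisor of zeros or poles, and Lemma \ref{path} applied to it gives $\phi$ with $D\circ\phi=p_1\cdots p_s$. The left side has exactly $s$ irreducible factors and no $p_l$ is a unit. So the $p_l$ are, up to order and units, the germs $g_l\circ\phi$. We absorb the units into $\theta$.

If $\omega$ is real, the generic linear coordinates can be taken real. By normalizing the $g_l$ as Weierstrass polynomials in a generic real direction, we arrange that conjugation permutes them. We choose the $p_l$ compatibly with this permutation. Then $D$, $p_1\cdots p_s$ and $\phi$ are real. Conjugate factors occur in the real form $\phi^*\omega$ with equal exponents, so $\rho,\theta,Z,Q$ are real too.
\end{proof}

\section{Rational Models}

\subsection{Interpolation}

The next lemma says that a holomorphic germ which is rational along each component of a polynomial divisor is rational along the whole divisor.

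\begin{lemma}\label{interp}
Assume that the $h_j$ belong to $\Pp$. Let $f\in\Oo$, let $l_j\ge1$ be integers, and suppose that for each $j$ there is a rational function $G_j$ with $\ord_{h_j}(f-G_j)\ge l_j$. Then
$$
f=P+w\prod_jh_j^{l_j}\qquad\text{with }P\in\Rr,\ w\in\Oo .
$$
\end{lemma}

\begin{proof}
Write $G_j=A_j/B_j$ with $A_j,B_j\in\Pp$, and let $d_j=\ord_{h_j}B_j$. Consider the linear system
$$
B_jP-h_j^{\,l_j+d_j}z_j=A_j\qquad\text{for all }j,
$$
in the unknowns $P$ and $z_j$. Its coefficients lie in $\Rr$, and it has a solution in $\Oo$ with $P=f$.

The Noetherian local rings $\Rr\subset\Oo$ have the same completion, so $\Oo$ is faithfully flat over $\Rr$. In particular, the map $C\to C\otimes_\Rr\Oo$ is injective for every $\Rr$-module $C$ (see \cite[\S\S7--8]{Ma}). Taking for $C$ the cokernel of the matrix of the system, we see that there is a solution in $\Rr$.

For this solution $\ord_{h_j}(P-G_j)\ge l_j$. So each $h_j^{l_j}$ divides $f-P$, and so does their product.
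\end{proof}

\subsection{Proof of Theorem \ref{t1}}

We may assume that $F$ is not constant. Apply Lemma \ref{curves} to $\omega=dF$, so that \eqref{prepared} holds and $Z,Q\in\Pp$. Write $F=f/Q$ with $f\in\Oo$. If $c_j$ is the value of $F$ on $\Gamma_j$, then $\ord_{h_j}(f-c_jQ)=m_j$. Lemma \ref{interp}, with $G_j=c_jQ$ and $l_j=m_j$, gives
$$
f=P+Zw,\qquad P\in\Rr,\quad w\in\Oo .
$$
By \eqref{prepared} there is $w_0\in\Pp$ such that $a=w_0-w$ lies in $\m^NI^2$. Since $\rho D=Z/Q$, Lemma \ref{path} provides $\phi\equiv{\rm id}\pmod{\m^N}$ with
$$
F\circ\phi=F+\frac{Za}{Q}=\frac{P+Zw_0}{Q},
$$
which is rational.

If $\K=\mathbb R$, then $f,Z,Q,\theta$ are real. We replace $P,w,w_0$ by their real parts, and $\phi$ is then real. \qed

\subsection{Proof of Theorem \ref{t2}}

Clearly (a) implies (b).

\vspace{0.1in}
\noindent 1) {\it (c) implies (a).} We may assume \eqref{prepared}, so that the $S_k$ are rational. Let $u_k$ be as in Lemma \ref{units}, and let $r_{kj}\in\C^*$ be the value of $u_kS_k$ on $\Gamma_j$. Lemma \ref{interp}, with $G_j=r_{kj}/S_k$ and $l_j=1$, allows us to replace $u_k$ by an element of $\Rr$ with the same restriction to $\Gamma$. This element is again a unit. (If $\Gamma$ is empty we take $u_k=1$.)

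The functions $R_k=u_kS_k$ are now rational. After absorbing $\sum\mu_k\log u_k$ into the exact part of \eqref{basis}, we have
$$
\omega=\sum_k\mu_k\frac{dR_k}{R_k}+d\Big(\frac fQ\Big)
$$
for a new $f\in\Oo$. Since $\omega$ vanishes on $\Gamma_j$ and the $R_k$ are constant there, $f/Q$ takes a constant value $c_j$ on $\Gamma_j$. Near a general point of $\Gamma_j$, the primitive
$$
\frac fQ-c_j+\sum_k\mu_k\log\frac{R_k}{r_{kj}},
$$
with the principal branch of the logarithm, vanishes to order $m_j$ along $\Gamma_j$. The functions $1-R_k/r_{kj}$ vanish on $\Gamma_j$, so we may truncate the logarithms. This gives $\ord_{h_j}(f-G_j)\ge m_j$ for the rational function
$$
G_j=Q\,\Big(c_j+\sum_k\mu_k\sum_{l=1}^{m_j-1}\frac1l\Big(1-\frac{R_k}{r_{kj}}\Big)^l\Big).
$$
By Lemma \ref{interp}, $f=P+Zw$ with $P\in\Rr$. Choose $w_0\in\Pp$ with $w_0-w\in\m^NI^2$. By Lemma \ref{path}, $\omega$ is equivalent to the rational form
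$$
\sum_k\mu_k\frac{dR_k}{R_k}+d\Big(\frac{P+Zw_0}{Q}\Big).
$$

\noindent 2) {\it (b) implies (c).} Suppose that $\omega$ is the germ at a point $o$ of a rational form $\Omega$ on a smooth connected surface $Y$, which we may take projective. The form $\Omega$ is closed. Let $U$ be the complement of its poles. By blowing up points outside $U$ we obtain a surface $X$ in which $\Delta=X\setminus U$ has normal crossings.

We use the following result of Hodge theory \cite[3.2]{De}. Global 1-forms on $X$ with logarithmic poles along $\Delta$ are closed, and every class in $H^1(U,\C)$ is represented by a sum $\eta+\bar\beta$, where $\eta$ is such a form and $\beta$ is a holomorphic 1-form on $X$.

Fix $k$. Choose a $\Q$-linear map $\chi:\C\to\Q$ which sends $\mu_k$ to $1$ and the other $\mu_l$ to $0$. The homomorphism
$$
H_1(U,\mathbb Z)\to\C,\qquad\sigma\mapsto2\pi\sqrt{-1}\;\chi\Big(\frac1{2\pi\sqrt{-1}}\int_\sigma\Omega\Big)
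$$
is represented by some $\eta+\bar\beta$ as above. On a small loop around $f_i=0$ its value is $2\pi\sqrt{-1}\,\nu_{ik}$, so $\eta$ has residue $\nu_{ik}$ along $f_i=0$. Near $o$, the closed form $\eta-dS_k/S_k$ has at most simple poles and no residues. It is therefore equal to $dw$ for some $w\in\Oo$.

Let $C$ be the normalization of the algebraic curve in $X$ corresponding to $\Gamma_j$, and let $\iota:C\to X$ be the natural map. Since $\iota^*\Omega=0$, all the periods of $\iota^*(\eta+\bar\beta)$ on $\iota^{-1}(U)$ vanish. Loops around the punctures show that the logarithmic form $\iota^*\eta$ has no residues, so it is holomorphic on $C$. The Hodge decomposition of $H^1(C,\C)$ then gives $\iota^*\eta=0$.

This holds for every $j$. Hence $\gamma^*(dS_k/S_k)=-\gamma^*dw$, and as $k$ was arbitrary, $\delta(\omega)=0$. \qed

\section{Denominators}

From now on $n=2$. If a foliation is algebraic, a large prime $p$ cannot appear before order $p$ in the denominators of a normalized first integral at a regular point. We shall see that this conflicts with the term $t^p/p$ of a logarithm when $\omega$ vanishes along a tangent leaf.

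For a finitely generated subring $\Lambda\subset\C$ and a prime $p$, we write $\Lambda_p=\Lambda[1/(p-1)!]$.

\subsection{A Congruence}

The following is a variant of Kronecker's criterion for an algebraic number to be rational.

\begin{lemma}\label{cong}
Let $\mu_1,\dots,\mu_r\in\Lambda$ be linearly independent over $\Q$, and let $b_1,\dots,b_r\in\Lambda$. If $\sum\mu_kb_k^p\in p\Lambda_p$ for all large primes $p$, then all the $b_k$ vanish.
\end{lemma}

\begin{proof}
1) Assume first that $\Lambda$ lies in a number field $L$, which we take Galois over $\Q$. Let $\sigma\in{\rm Gal}(L/\Q)$. By Chebotarev's theorem there are infinitely many primes $\mathfrak p$ of $L$ with Frobenius element $\sigma$. For almost all of them $\Lambda_p$ is $\mathfrak p$-integral, where $p$ is the residue characteristic, and
$$
\sum\mu_k\sigma(b_k)\equiv\sum\mu_kb_k^p\equiv0\pmod{\mathfrak p}.
$$
Hence $\sum\mu_k\sigma(b_k)=0$. Multiplying by $\sigma(c)$ and summing over $\sigma$, we get $\sum\mu_k\Tr(cb_k)=0$ for every $c\in L$. The traces are rational, so they all vanish. Therefore $b_k=0$.

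2) In general, suppose that $b_1\ne0$. By Noether normalization, $\Lambda\otimes\Q$ is finite over a polynomial ring $\Q[z_1,\dots,z_d]$. The norms of $b_1$ and of the elements $\sum c_k\mu_k$, for $c\in\Q^r\setminus\{0\}$, are nonzero polynomials in $z$. Their degrees have a common bound $B$, because the norm depends polynomially on $c$.

Let $\xi$ be an algebraic number of degree greater than $(B+1)^d$. The substitution $z_i\mapsto\xi^{(B+1)^{i-1}}$ annihilates none of these norms. It extends to a homomorphism from $\Lambda\otimes\Q$ to a number field. Since every element divides its norm, the images of the $\mu_k$ are independent over $\Q$ and the image of $b_1$ is nonzero. The congruences are preserved, which contradicts 1).
\end{proof}

\subsection{Tangent Leaves}

Let $\F\in T$ be defined by a closed form $\omega$, written as in \eqref{basis}. Let $\pi$ be the blow-up of the origin and $E$ the exceptional divisor. Assume that the strict transform of some branch of $\Gamma$ is tangent to $E$ at a point $q$.

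As $E$ is not invariant, $\pi^*\omega$ has no pole along $E$. Its residue $\sum\mu_k\ord_E(S_k\circ\pi)$ is therefore zero, and so $\ord_E(S_k\circ\pi)=0$ for each $k$. The only invariant curve through the regular point $q$ is the given branch of $\Gamma$. Hence the strict transforms of the curves $f_i=0$ avoid $q$.

It follows that $S_k\circ\pi$ is a unit at $q$, and that $\pi^*\omega$ and $g=(f/Q)\circ\pi$ are holomorphic at $q$. The restrictions $s_k=(S_k\circ\pi)|_E$ and $g|_E$ are rational functions on $E$.

\begin{lemma}\label{critical}
If $\F$ is algebraic-like, then $ds_k(q)=0$ for every $k$.
\end{lemma}

\begin{proof}
1) The statement is invariant under equivalence, so we may suppose that $\F$ is the germ of an algebraic foliation at a smooth point of an algebraic surface. Near this point the surface is defined, in affine coordinates $(x,y,z_1,\dots,z_d)$, by $d$ polynomial equations whose Jacobian in $z$ is invertible.

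Solving for $z$ by the formal implicit function theorem requires division only by the value of this Jacobian at the point. Hence $\F$ is defined by a 1-form with coefficients in $\Lambda[[x,y]]$, for some finitely generated ring $\Lambda\subset\C$. This is Eisenstein's theorem. We shall enlarge $\Lambda$ finitely many times.

After a linear change of $x,y$, the point $q$ is the origin of the chart $(x,t)$ with $y=tx$. There the blown-up foliation is regular and tangent to $E=\{x=0\}$. After inverting one element of $\Lambda$, we can write its equation as $dx+c(x,t)\,dt=0$, with $c=\sum c_n(x)t^n\in\Lambda[[x,t]]$.

2) Let $u=\sum u_n(x)t^n$ be the local first integral with $u(x,0)=x$. The equation $\partial_tu=c\,\partial_xu$ reads
$$
(n+1)u_{n+1}=\sum_{i\le n}c_{n-i}\,u_i' .
$$
By induction, $n!\,u_n\in\Lambda[[x]]$. Write $U(t)=u(0,t)=\sum_{n\ge\ell}U_nt^n$ with $U_\ell\ne0$. The tangency means that $\ell\ge2$. We adjoin $1/U_\ell$ to $\Lambda$. For every prime $p$ we have
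\begin{equation}\label{Un}
U_n\in\Lambda_p\qquad\text{for }n<p .
\end{equation}

3) Let $H$ be the primitive of $\pi^*\omega$ that vanishes at $q$. Write $H(0,t)=\sum H_nt^n$ and $g(0,t)=\sum g_nt^n$. Factor
$$
s_k(t)=s_k(0)\prod_i(1-a_it)^{\varepsilon_{ik}},\qquad\varepsilon_{ik}\in\mathbb Z .
$$
Since $g(0,t)$ is rational, we may assume that $\Lambda$ contains all the $g_n$, as well as the $a_i$ and the $\mu_k$. By \eqref{basis},
\begin{equation}\label{Hn}
H_n=g_n-\frac1n\sum_k\mu_k\sum_i\varepsilon_{ik}a_i^n\qquad(n\ge1).
\end{equation}
In particular $H_n\in\Lambda_p$ for $n<p$.

4) The first integral $H$ is a function of $u$, and $dH$ vanishes along the leaf $u=0$. Therefore $H=\sum_{j\ge2}\psi_ju^j$, {\it with no linear term}, and
\begin{equation}\label{comp}
\sum_nH_nt^n=\sum_{j\ge2}\psi_j\,U(t)^j .
\end{equation}
Let $p>\ell$ be prime. Comparing the coefficients of $t^{j\ell}$ in \eqref{comp}, we find by induction on $j$ that $\psi_j\in\Lambda_p$ whenever $j\ell<p$.

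Now consider the coefficient of $t^p$ on the right of \eqref{comp}. Since $\ell$ does not divide $p$, it involves only the $\psi_j$ with $j\ell<p$. Since $j\ge2$, it involves only the $U_n$ with $n\le p-\ell$. By \eqref{Un}, we conclude that $H_p\in\Lambda_p$.

Put $b_k=\sum_i\varepsilon_{ik}a_i=-s_k'(0)/s_k(0)$. Then $b_k^p\equiv\sum_i\varepsilon_{ik}a_i^p\pmod{p\Lambda}$, and \eqref{Hn} with $n=p$ gives $\sum\mu_kb_k^p\in p\Lambda_p$. By Lemma \ref{cong}, all the $b_k$ vanish.
\end{proof}

\subsection{Proof of Theorem \ref{t3}}

If $\delta(\omega)=0$, then $\F$ is polynomial by Theorem \ref{t2}. Polynomial germs are algebraic-like.

Suppose that $\F$ is algebraic-like. In suitable linear coordinates the cusp is parametrized by $\gamma(t)=(x(t),tx(t))$, with $x(t)$ of order two, and $\gamma^*\Oo=\C+t^2\C\{t\}$. Its strict transform is tangent to $E$ at $t=0$. By Lemma \ref{critical},
$$
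S_k(\gamma(t))=s_k(t)+O(t^2)=s_k(0)+O(t^2).
$$
Hence $1/(S_k\circ\gamma)=u_k\circ\gamma$ for some unit $u_k\in\Oo$. By Lemma \ref{units}, $\delta(\omega)=0$. \qed

\section{Realizing the Obstruction}\label{examples}

We now prove Theorem \ref{t4}. In both examples we work in the chart $y=tx$ and correct a sum of logarithms so that it becomes divisible by $(t^2-x)^2$.

\subsection{An Explicit Equation}

Let $B(x)=\frac12\log(1-x)$, so that $\log(1+t)=B(t^2)+tA(t^2)$. Define
$$
H=\log(1+t)-B(x)-tA(x)-(t^2-x)\big(B'(x)+tA'(x)\big).
$$
With $t=y/x$, we have $e^H=(1+y/x)e^g$ for a germ $g$ meromorphic at $0\in\C^2$. Using $A+2xA'=1/(1-x)$, we find that $dH=\dfrac{t^2-x}{1+t}\,\eta$, where
$$
\eta=\Big(\frac1{1-x}-3(1+t)A'(x)\Big)dt+(1+t)\Big(\frac1{2(1-x)^2}-tA''(x)\Big)dx .
$$
The form $\theta$ displayed in Theorem \ref{t4}(i) satisfies $\pi^*\theta=x^3\eta$. At the points of $x=0$ we have
$$
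\eta=-t\,dt+(1+t)\Big(\frac12-\frac{2t}5\Big)dx .
$$
So in this chart the foliation is regular along $E$, and its only tangency with $E$ is a simple one at $t=0$. In the other chart, $x=sy$, the form $\pi^*\theta/y^3$ equals $ds$ at $s=y=0$. Thus the foliation belongs to $T_1$.

The foliation is also defined by the closed form
$$
dH=\frac{y^2-x^3}{x^4(x+y)}\,\theta ,
$$
whose curve of zeros is the cusp $y^2=x^3$. Here $r=1$, $\mu_1=1$ and $s_1(t)=1+t$. Since $s_1'(0)\ne0$, Lemma \ref{critical} shows that the foliation is not algebraic-like.

\subsection{A Logarithmic Form}

For $a=(a_0,\dots,a_4)$ near $a^0=(1,\zeta,\dots,\zeta^4)$, Weierstrass division gives
$$
\sum_{i=0}^4\zeta^i\log(1-a_it)=(t^2-x)^2\,v(a,x,t)+\sum_{n=0}^3r_n(a,x)\,t^n .
$$
For $n=1,2,3$ we have $r_n(a,0)=-\frac1n\sum_i\zeta^ia_i^n$, which vanishes at $a^0$. Also $r_0(a,0)=0$ and $v(a^0,0,0)=-5/4$.

At $(a^0,0)$ the matrix $(\partial r_n/\partial a_i)_{1\le n,i\le3}=(-\zeta^{in})$ is invertible, by Vandermonde's formula. So there is a holomorphic germ $a(x)$, with $a(0)=a^0$, along which $r_1=r_2=r_3=0$. Put
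$$
f_0=e^{-r_0(a(x),x)}\big(x-a_0(x)y\big),\qquad f_i=x-a_i(x)y\quad(1\le i\le4),
$$
and let $\omega=\sum\zeta^i\,df_i/f_i$. Since $\sum\zeta^i=0$, the form $\pi^*\omega$ has no pole along $E$, and near $q=(0,0)$ it equals $d\big((t^2-x)^2v\big)$. Hence $(t^2-x)\sqrt v$ is a submersive first integral at $q$, and the foliation has a simple tangency with $E$ there.

The restriction of $\pi^*\omega$ to $E$ is
$$
-\frac{5t^3\,dt}{1-t^5}.
$$
It has no zero other than $q$, even at $t=\infty$. Its five simple poles are the points where the strict transforms of the curves $f_i=0$ cross $E$ transversally, and $\pi^*\omega$ has simple poles along these curves. So at every point of $E\setminus\{q\}$ the foliation is regular and transverse to $E$. Thus it belongs to $T_1$, and the curve of zeros of $\omega$ is again $y^2=x^3$.

We may take $\mu_k=\zeta^k$ and $S_k=f_k/f_0$ for $1\le k\le4$. Then $s_k(t)=(1-\zeta^kt)/(1-t)$, and $s_k'(0)=1-\zeta^k\ne0$. By Lemma \ref{critical}, the foliation is not algebraic-like. This completes the proof of Theorem \ref{t4}. \qed

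\end{document}
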